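\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{concl}[teo]{Conclusion}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
\newcommand{\Hp}{H_{\rm per}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

\title{\textbf{Hofstadter-like models with exponential accuracy:}\\[1mm]
\Large Peierls substitution for overlapping\\ and topologically non-trivial Bloch bands}
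\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an electron in a $d$-dimensional periodic potential, subject to electric and magnetic fields of strength $\e$ which vary on the scale $1/\e$. To every family of Bloch bands that is isolated at each fixed quasi-momentum we associate an almost-invariant subspace and a unitarily equivalent lattice Hamiltonian with exponentially decaying hopping. The family may overlap in energy with other bands and may have non-zero Chern classes. The error, previously $O(\e^\infty)$, is shown to be $O(e^{-c/\e})$ for uniform or analytic fields and $O(\exp(-c\e^{-1/s}))$ for fields of Gevrey order $s$. We determine the error in every Denjoy--Carleman class, and prove that it is optimal in each class up to constants. For a uniform magnetic field in two dimensions, the lattice models give the exact Hall conductance in all gaps wider than $Ce^{-c/\e}$.
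\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about the conductance of a crystal in a weak magnetic field comes from lattice models. They are linked to the Schr\"odinger equation by the \emph{Peierls substitution} \cite{Pe,Ho}, which replaces the quasi-momentum in a Bloch band by the kinetic momentum. We ask how accurate this reduction can be made for the \emph{Bloch--Landau Hamiltonian}
\begin{equation}\label{H}
H_\e=\tfrac12\big(-i\nabla-A_\Gamma(x)-A(\e x)\big)^2+V_\Gamma(x)+\phi(\e x)
\qquad\text{on }L^2(\R^d).
\end{equation}
The potentials $A_\Gamma$ and $V_\Gamma$ describe a crystal with lattice $\Gamma$, while $A$ and $\phi$ are external. A linear $A$ gives a uniform magnetic field proportional to $\e$, which is the \emph{Hofstadter regime}.

De Nittis and Panati \cite{DP} stressed that a model meant to describe the conductance must reproduce more than the spectrum. They ask for a \textbf{unitarily effective model}. This consists of an orthogonal projection $\Pi$ with
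\begin{equation}\label{eta}
\|[H_\e,\Pi]\|\le\eta(\e),
\end{equation}
and of a unitary map from $\Ran\Pi$ to a reference space which turns $\Pi H_\e\Pi$ into an operator of Peierls type. Their weak-field theorem \cite[Theorem 3.12]{DP}, an extension of \cite{PST}, provides such a model with $\eta=O(\e^\infty)$ under two hypotheses. The first is a \emph{local gap}: the relevant bands are separated from the others at each fixed quasi-momentum, though their energy ranges may overlap. The second is the triviality of the Bloch bundle.

\begin{rk}[earlier work]
If the relevant bands are surrounded by true spectral gaps and $\phi=0$, one takes for $\Pi$ a spectral projection. Lattice models are then available for trivial bundles \cite{HS,N91,CHN} and, through Parseval frames, for non-trivial ones \cite{CMM}. Under a local gap alone, the results closest to ours are the following.

De Nittis and Lein \cite{DL} extend the $O(\e^\infty)$ theorem to all slowly varying magnetic fields that are bounded with their derivatives, for trivial bundles. Freund and Teufel \cite{FT} treat non-trivial magnetic Bloch bundles in $d=2$ with error $O(\e^\infty)$. They point out that their intertwining unitary does not exist when the perturbation contains a uniform field and the Chern number is non-zero. Cornean, Helffer and Purice \cite{CHP1,CHP2} allow non-trivial bundles and fields without slow variation. Their errors are of order $\e^2$ for the spectrum and $\e$ for the evolution, in an energy window. Most recently, Cornean, Peluso and Thorn \cite{CPT} obtained \eqref{eta} with $\eta=O(\e^\infty)$, together with localized Parseval frames, for non-trivial bands of \emph{discrete} models on $\Z^2$ in a uniform field. The decay rate of their projection may deteriorate as $\e\to0$, and they list the continuum case as an open question.

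Exponential estimates are classical in time-adiabatic theory \cite{N93,JP}, and are known for some semiclassical systems with analytic coefficients \cite{NS}. We know of none for \eqref{H} with a magnetic field and a local gap.
\end{rk}

In this paper we remove the triviality hypothesis and find the optimal size of the error.
\begin{itemize}
\item[(a)] Theorem \ref{main} gives a unitarily effective model under the local gap condition alone. It holds in any dimension, for singular periodic potentials, and around any rational background flux. The projection, the unitary and the effective Hamiltonian are exponentially localized at a rate independent of $\e$, and have complete asymptotic expansions.
\item[(b)] If the derivatives of order $n-1$ of the external fields are bounded by $M_n$, the error is $\eta(\e)=C\inf_n M_n(C\e)^n$. This is always $O(\e^\infty)$, and it is $O(e^{-c/\e})$ in the Hofstadter regime.
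\item[(c)] Theorem \ref{opt} shows that, for overlapping bands, only the constant $C$ can be improved, whatever the sequence $M_n$.
\item[(d)] Corollary \ref{hall} shows that the effective models give the exact Hall conductance in gaps wider than $4\eta(\e)$.
\end{itemize}
The lower bound (c) is realized by an electric potential; we claim no lower bound for a uniform magnetic field alone. We do not treat fields without slow variation, nor the strong-field regime of \cite{DP}.

Our proof rests on one observation. Choose a trigonometric polynomial $f(k)$ whose graph runs inside the local gap, and let $F$ be the Peierls quantization of the \emph{scalar} function $f+\phi$. Then $G=H_\e-F$ has a \emph{true} spectral gap, and $e^{itF}Ge^{-itF}$ varies slowly with $t$. The space-adiabatic problem thus becomes a time-adiabatic one with a constant gap. To it we apply the superadiabatic iteration, stopped at the optimal order, which is due to Nenciu \cite{N81,N93} and Joye and Pfister \cite{JP}. We also borrow the gauge-covariant parametrix of \cite{N02}, the Parseval frames of \cite{AK,CMM}, and a lattice form of the magnetic Weyl quantization \cite{MP}.

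\section{Description of the model}

\subsubsection*{The crystal}
Let $\Gamma\subset\R^d$ be a lattice, $\Omega$ a fundamental parallelepiped, $\Gamma^*$ the dual lattice and $\mathbb T^*=\R^d/\Gamma^*$. We write $\chi_\gamma$ for the indicator function of $\Omega+\gamma$.

\medskip\noindent
\textbf{Assumption (A) [internal potentials].} \emph{$V_\Gamma$ is real, $\Gamma$-periodic and in $L^p_{\rm loc}$ for some $p>\max\{1,d/2\}$. The real vector field $A_\Gamma$ is the sum of a bounded $\Gamma$-periodic field and of a linear one, whose flux through every lattice parallelogram lies in $2\pi\Z$.}

\medskip
Rational fluxes are included by passing to a sublattice. Put $D^0=-i\nabla-A_\Gamma$ and $\Hp=\frac12(D^0)^2+V_\Gamma$. By (A), there is a unitary representation $(\tau_\gamma\psi)(x)=e^{i\theta_\gamma(x)}\psi(x-\gamma)$ of $\Gamma$, with $\theta_\gamma$ affine, which commutes with $D^0$ and $V_\Gamma$.

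\subsubsection*{Regularity of the external fields}
A \emph{weight} is a sequence $M_n=n!\,\mu_n$ with $\mu_0=1\le\mu_1$ and $\mu_n^2\le\mu_{n-1}\mu_{n+1}$. The sequences $\mu_n$, $\mu_n^{1/n}$ and $\mu_n/\mu_{n-1}$ are then non-decreasing, and $\mu_n^{1/n}\le\mu_n/\mu_{n-1}$. We set
\[
\omega(t)=\inf_{n\ge0}M_nt^n,\qquad t>0 .
\]
This function is positive, continuous and non-decreasing, and it is $O(t^\infty)$ as $t\to0$. For the Gevrey weight $M_n=L^n(n!)^s$, with $L,s\ge1$, the inequalities $\frac12e^{y/2}\le\sup_ny^n/n!\le e^y$ give
\begin{equation}\label{gev}
\exp\big(-s(Lt)^{-1/s}\big)\le\omega(t)\le2^s\exp\big(-\tfrac s2(Lt)^{-1/s}\big).
\end{equation}

\noindent
\textbf{Assumption (B) [external fields].} \emph{$A$ and $\phi$ are real and smooth, and $\phi$ is bounded. With $B_{il}=\partial_iA_l-\partial_lA_i$, there is a weight such that, for all multi-indices $\nu$,}
\[
\|\partial^\nu B_{il}\|_\infty\le M_{|\nu|+1},\qquad\|\partial^\nu\partial_i\phi\|_\infty\le M_{|\nu|+1}.
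\]

Every sequence is dominated, for $n\ge1$, by a weight. So (B) holds for some weight as soon as $B$ and $\phi$ are bounded with all their derivatives. A uniform magnetic field with $\phi=0$ satisfies it with $s=1$.

\subsubsection*{Self-adjointness}
Let $D=D^0-A(\e x)$ and $\mathcal Q=\{u\in L^2:D_iu\in L^2\text{ for all }i\}$. By (A) and the diamagnetic inequality,
\begin{equation}\label{form}
\langle u,|V_\Gamma|u\rangle\le\tfrac14\|Du\|^2+C\|u\|^2
\end{equation}
with $C$ independent of $\e$. Hence \eqref{H} defines a self-adjoint operator with form domain $\mathcal Q$ and form core $C_c^\infty$ \cite{Si}. We write $\bD u=(u,D_1u,\dots,D_du)$ and $\phi_\e=\phi(\e\,\cdot)$. Constants $C,c,C_1,\dots$ never depend on $\e$, nor on the orders $n,N$ used below.

\section{Space-adiabatic theory beyond all orders}

\subsection{The Bloch--Floquet transform and the gap condition}
The transform $\psi\mapsto\sum_\gamma e^{-ik\cdot\gamma}\chi_0\tau_{-\gamma}\psi$ maps $L^2(\R^d)$ unitarily onto $L^2(\mathbb T^*;L^2(\Omega))$ and turns $\tau_\beta$ into $e^{-ik\cdot\beta}$. It decomposes $\Hp$ into fibres $\Hp(k)$ with compact resolvent. Their eigenvalues $E_1(k)\le E_2(k)\le\dots$ are continuous on $\mathbb T^*$.

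\medskip\noindent
\textbf{Assumption (C) [local gaps].} \emph{There are integers $0=n_0<n_1<\dots<n_J$ such that $E_{n_j}(k)<E_{n_j+1}(k)$ for all $k$ and $j=1,\dots,J$.}

\medskip
For $j\le J$, let $P_j(k)$ be the spectral projection on the bands $n_{j-1}+1,\dots,n_j$. It has rank $m_j=n_j-n_{j-1}$ and is real-analytic in $k$. Put $P_{J+1}=1-\sum_{j\le J}P_j$. A single isolated family corresponds to $J\le2$. The following known fact (cf.\ \cite{AK,CMM}) replaces the triviality hypothesis. It is proved in Appendix \ref{A1}.

\begin{lem}\label{frame}
For $j\le J$ there is a real-analytic family $w_j(k):\C^{\ell_j}\to L^2(\Omega)$, $k\in\mathbb T^*$, with $w_jw_j^*=P_j$ and $\ell_j=m_j+\lfloor d/2\rfloor$. If the bundle $\Ran P_j$ is trivial, one can take $\ell_j=m_j$.
\end{lem}

We fix such families. The matrix $p_j(k)=w_j(k)^*w_j(k)$ is an orthogonal projection, equal to $1$ if $\ell_j=m_j$.

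\subsection{Symbol classes and quantization}
Define the Peierls phase and the gauged translations by
\[
\Lambda(x,y)=\exp\Big(i\int_0^1A\big(\e(y+t(x-y))\big)\cdot(x-y)\,dt\Big),\qquad W_\gamma=\Lambda(\cdot,\gamma)\,\tau_\gamma .
\]
We identify $L^2(\R^d)$ with $\ell^2(\Gamma;L^2(\Omega))$ through the unitary map $\psi\mapsto(\chi_0W_\gamma^*\psi)_\gamma$.

For an operator $X$ between two spaces of the form $\ell^2(\Gamma;\mathfrak h)$, with blocks $X_{\gamma'\gamma}$, and for $\alpha>0$, put
\[
\|X\|_\alpha=\sum_{\beta\in\Gamma}e^{\alpha|\beta|}\sup_\gamma\|X_{\gamma+\beta,\gamma}\| .
\]
This norm is complete, submultiplicative and invariant under adjoints, and it dominates the operator norm.

\begin{defi}
The class $S_\alpha$ consists of the operator-valued symbols $a(k,r)=\sum_\beta a_\beta(r)e^{-ik\cdot\beta}$ such that
\[
\sum_\beta(1+|\beta|)^le^{\alpha|\beta|}\sup_{r\in\R^d}\|\partial^\nu a_\beta(r)\|<\infty\qquad\text{for all }l,\nu .
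\]
The \emph{Peierls quantization} of $a$ has the blocks
\[
\Op(a)_{\gamma'\gamma}=\Lambda(\gamma',\gamma)\,a_{\gamma'-\gamma}\big(\e(\gamma+\gamma')/2\big).
\]
A family $X$, defined for small $\e>0$, belongs to $\E_\alpha$ if there are $a_0,a_1,\ldots\in S_\alpha$ such that
\[
\Big\|X-\sum_{l<n}\e^l\Op(a_l)\Big\|_\alpha=O(\e^n)\qquad\text{for every }n .
\]
We call $a_0$ the \emph{principal symbol} of $X$.
\end{defi}

\begin{lem}\label{calc}
\begin{enumerate}
\item[\rm(i)] $\E_\alpha$ is stable under sums, products and adjoints. These act pointwise on principal symbols.
\item[\rm(ii)] If for every $n$ there is $X^{(n)}\in\E_\alpha$ with $\|X-X^{(n)}\|_\alpha=O(\e^n)$, then $X\in\E_\alpha$. In particular $(1+Z)^{-1}\in\E_\alpha$ if $Z\in\E_\alpha$ has principal symbol $0$.
\item[\rm(iii)] Let $X\in\E_\alpha$ be self-adjoint, with principal symbol $a(k)$ independent of $r$, and let $\sigma_0=\bigcup_k\sigma(a(k))$. Any given neighbourhood of $\sigma_0$ contains $\sigma(X)$ for small $\e$. If $g$ is holomorphic near $\sigma_0$, then $g(X)\in\E_{\alpha'}$ for some $\alpha'>0$, with principal symbol $g(a)$.
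\end{enumerate}
The estimates are uniform in a spectral parameter ranging over a compact set.
\end{lem}

The proof is in Appendix \ref{A2}. By (iii), the spectral projection $\mathsf p_j$ of $\Op(p_j)$ for $(\frac12,\infty)$ lies in some $\E_\alpha$ and has principal symbol $p_j$. The \emph{reference space} is
\[
\mathcal K_j=\Ran\mathsf p_j\subset\ell^2(\Gamma;\C^{\ell_j}).
\]
It is built only from $p_j$ and the Peierls phases. If $\ell_j=m_j$, it is the whole of $\ell^2(\Gamma;\C^{m_j})$.

\subsection{Main result: effective dynamics with optimal error}

\begin{teo}\label{main}
Let Assumptions {\rm(A)}, {\rm(B)} and {\rm(C)} hold. There are $\e_0,\alpha,C>0$ such that the following is true for $0<\e\le\e_0$, with
\[
\eta(\e)=C\,\omega(C\e).
\]

\noindent\textbf{1. Almost-invariant subspaces.} There are mutually orthogonal projections $\Pi_1,\dots,\Pi_{J+1}\in\E_\alpha$, with sum $1$ and principal symbols $P_j(k)$. They preserve the domain of $H_\e$, and
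\begin{equation}\label{comm}
\|[H_\e,\Pi_j]\|_\alpha\le\eta(\e),\qquad\Big\|H_\e-\sum_{j=1}^{J+1}\Pi_jH_\e\Pi_j\Big\|\le\eta(\e).
\end{equation}

\noindent\textbf{2. Effective dynamics.} For each $j\le J$ there is $U_j:L^2(\R^d)\to\ell^2(\Gamma;\C^{\ell_j})$ in $\E_\alpha$ such that:
\begin{enumerate}
\item[\rm(i)] $U_j$ has principal symbol $w_j^*$, and $U_j^*U_j=\Pi_j$, $U_jU_j^*=\mathsf p_j$;
\item[\rm(ii)] the effective Hamiltonian $h_j=U_jH_\e U_j^*$ is bounded and self-adjoint on $\mathcal K_j$, and belongs to $\E_\alpha$ with principal symbol
\[
w_j(k)^*\Hp(k)\,w_j(k)+\phi(r)\,p_j(k);
\]
\item[\rm(iii)] for all $t\in\R$,
\[
\big\|\big(e^{-itH_\e}-U_j^*e^{-ith_j}U_j\big)\Pi_j\big\|\le|t|\,\eta(\e).
\]
\end{enumerate}
In particular, $\eta(\e)\le C'\exp(-c\,\e^{-1/s})$ for a Gevrey weight of order $s\ge1$.
\end{teo}

\begin{rk}
The hypotheses of \cite[Theorem 3.12]{DP} imply (A), (B) and (C), and their Assumption (D) is the case $\ell_j=m_j$. For a non-trivial bundle, $\mathcal K_j$ depends on the field. This is to be expected, because the density of a band with non-zero Chern number varies with the field by the St\v{r}eda formula \cite{CPT}.
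\end{rk}

\subsection*{Proof of Theorem \ref{main}}
We write $H=H_\e$, and decrease $\e_0$ and $\alpha$ finitely many times. Steps 1 to 3 concern a single gap, between the bands $n_j$ and $n_j+1$. We put $P=P_1+\dots+P_j$.

\subsubsection*{Step 1. Opening a global gap}
By (C) and the Weierstrass theorem, there is a real trigonometric polynomial $f(k)=\sum_{\beta\in\Sigma}f_\beta e^{-ik\cdot\beta}$, with $\Sigma=-\Sigma$ finite, such that
\[
E_{n_j}(k)<f(k)<E_{n_j+1}(k)\qquad\text{for all }k .
\]
The operator $G^0=\Hp-\sum f_\beta\tau_\beta$ has fibres $\Hp(k)-f(k)$. So it is invertible, and its negative spectral projection has fibres $P(k)$.

Introduce the unitaries $(T_\beta\psi)(x)=\Lambda(x,x-\beta)(\tau_\beta\psi)(x)$, which satisfy $T_\beta^*=T_{-\beta}$. Set
\[
F=\sum_{\beta\in\Sigma}f_\beta T_\beta+\phi_\e,\qquad
G=H-F=\tfrac12D^2+V_\Gamma-\sum_{\beta\in\Sigma}f_\beta T_\beta .
\]
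The operator $F$ is bounded and self-adjoint. By \eqref{form} there is $E_0>2$ with $G,G^0\ge2-E_0$ for all $\e$. Let $\mathcal C$ be the positively oriented circle with diameter $[-E_0,0]$.

\begin{lem}\label{res}
For small $\alpha$ and $\e$, and uniformly in $z\in\mathcal C$, the resolvent $R=(G-z)^{-1}$ exists and belongs to $\E_\alpha$, with principal symbol $(\Hp(k)-f(k)-z)^{-1}$. The operator $\bR=\bD R\bD^*$ satisfies $\|\bR\|_\alpha\le C$. Moreover $F\in\E_\alpha$, with principal symbol $f(k)+\phi(r)$.
\end{lem}

This is proved in Appendix \ref{A3}.

\subsubsection*{Step 2. The operator $F$ generates a slow motion}
Fix $N\ge1$ and put $\lambda=\lambda_N:=\e\mu_N^{1/N}$. We assume throughout this step that $\lambda\le1$.

\begin{lem}\label{slow}
For $1\le n\le N$ and $\beta\in\Sigma$,
\[
\|\ad_F^nD_i\|_\alpha+\|\ad_F^nT_\beta\|_\alpha\le(C\lambda)^n\,n!\,.
\]
\end{lem}

\begin{proof}
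A direct computation gives
\[
[T_\beta,D_i]=b_{i\beta}T_\beta,\qquad b_{i\beta}(x)=-\e\int_0^1\sum_lB_{il}\big(\e(x-t\beta)\big)\beta_l\,dt .
\]
By Stokes' theorem, $T_\beta T_{\beta'}=e^{i\Theta_{\beta\beta'}}T_{\beta'}T_\beta$. Here $\Theta_{\beta\beta'}(x)$ is the flux of $\e B(\e\,\cdot)$ through the parallelogram with vertices $x$, $x-\beta$, $x-\beta-\beta'$, $x-\beta'$, suitably oriented. For a function $g$ let $\Delta_\beta g=g(\cdot-\beta)-g$. Then
\begin{equation}\label{rules}
\begin{aligned}
[F,g]&=\sum_\beta f_\beta(\Delta_\beta g)T_\beta,\\
[F,T_{\beta'}]&=\sum_\beta f_\beta\big(e^{i\Theta_{\beta\beta'}}-1\big)T_{\beta'}T_\beta-(\Delta_{\beta'}\phi_\e)T_{\beta'},\\
[F,D_i]&=\sum_\beta f_\beta b_{i\beta}T_\beta+i\,\partial_i\phi_\e .
\end{aligned}
\end{equation}
Let $\mathcal G$ be the finite set of the functions $e^{i\Theta_{\beta\beta'}}-1$, $\Delta_\beta\phi_\e$, $b_{i\beta}$ and $\partial_i\phi_\e$, with $\beta,\beta'\in\Sigma$.

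By (B), the derivatives of order $l\le N-1$ of $\e B_{ii'}(\e\,\cdot)$ and of $\partial_i\phi_\e$ are bounded by $(l+1)!\,\lambda^{l+1}$. These functions therefore have size at most $4\lambda$ in the submultiplicative norm
\[
\sum_{|\nu|\le N-1}\frac{(2d\lambda)^{-|\nu|}}{\nu!}\|\partial^\nu g\|_\infty .
\]
The functions $\Theta_{\beta\beta'}$, $\Delta_\beta\phi_\e$ and $b_{i\beta}$ are integrals of their translates, so they have size $O(\lambda)$. The same holds for $e^{i\Theta_{\beta\beta'}}-1$, since $\lambda\le1$. Bounding differences by derivatives, we get
\begin{equation}\label{diff}
\|\Delta_{\beta_1}\cdots\Delta_{\beta_l}g\|_\infty\le l!\,(C_0\lambda)^{l+1}\qquad(g\in\mathcal G,\ \beta_i\in\Sigma,\ l\le N-1).
\end{equation}

We now consider formal words in two kinds of letters. A letter $T_\beta$ has degree $1$ and size $\max_{\beta\in\Sigma}e^{\alpha|\beta|}$. A letter $\Delta_{\beta_1}\cdots\Delta_{\beta_l}g$ has degree $l+1$ and size $l!\,(C_0\lambda)^{l+1}$. Degrees add and sizes multiply along a word. The size of a linear combination is the sum of the sizes, weighted by the moduli of the coefficients. By \eqref{diff}, the size bounds $\|\cdot\|_\alpha$ as long as no letter contains more than $N-1$ differences.

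By \eqref{rules}, $\ad_F$ turns a letter of degree $q$ into a combination of words of degree at most $q+2$, and multiplies the size by at most $C_1\lambda q$. By the Leibniz rule, the same is true for a word of degree $q$. Now $[F,D_i]$ and $[F,T_\beta]$ have degree at most $3$ and size $O(\lambda)$. After $n-1$ further commutators the size is at most
\[
C\lambda\,(C_1\lambda)^{n-1}\,3\cdot5\cdots(2n-1)\le(C'\lambda)^nn!\,,
\]
and no letter contains more than $n-1$ differences.
\end{proof}

Let $\rho=c_0/\lambda$, with $c_0>0$ to be chosen. For a function $X(t)$ that is analytic near $t=0$ in the norm $\|\cdot\|_\alpha$, put
\[
|X|_n=\sum_{l=0}^n\frac{\rho^l}{l!}\|X^{(l)}(0)\|_\alpha .
\]
For a single operator $X$, the symbol $|X|_n$ refers to $X(t)=e^{itF}Xe^{-itF}$. These norms are submultiplicative and increase with $n$. Moreover $|X|_0=\|X\|_\alpha$, and
\begin{equation}\label{loss}
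\big|[F,X]\big|_{n-1}\le\frac n\rho\,|X|_n .
\end{equation}

\begin{lem}\label{taylor}
There are $c_0>0$ and $C_*\ge1$, independent of $N$ and $\e$, such that $|R|_N\le C_*$ for all $z\in\mathcal C$.
\end{lem}

\begin{proof}
Since $[F,D_i]$ is bounded, $F$ and $e^{itF}$ act boundedly on $\mathcal Q$. We have $e^{itF}D_ie^{-itF}=D_i+c_i(t)$, with $c_i(t)$ bounded and $c_i(0)=0$. Also $F$ commutes with multiplication by any $\Gamma$-periodic function. Hence, as forms on $\mathcal Q$,
\[
e^{itF}Ge^{-itF}-G=\frac12\sum_i\big(D_ic_i+c_iD_i+c_i^2\big)-\sum_\beta f_\beta\big(e^{itF}T_\beta e^{-itF}-T_\beta\big)=:\bD^*Y(t)\bD ,
\]
where $Y(t)$ is a $(d+1)\times(d+1)$ matrix of bounded operators with $Y(0)=0$. By Lemma \ref{slow}, $|Y|_N\le Cc_0$ for small $c_0$.

By the resolvent identity, for small $t$ the operator $e^{itF}Re^{-itF}$ is the upper left entry of $(1+\bR Y(t))^{-1}\bR$. Here $\bR$ does not depend on $t$. Choose $c_0$ so that $\|\bR\|_\alpha|Y|_N\le\frac12$. The Neumann series then gives $|R|_N\le2\|\bR\|_\alpha$.
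\end{proof}

\subsubsection*{Step 3. The superadiabatic iteration}
Let $n\le N$, and let $K,K'$ be self-adjoint with $|K|_n,|K'|_n\le1/(2C_*)$. By Lemma \ref{taylor} and a Neumann series, $|(G+K-z)^{-1}|_n\le2C_*$ on $\mathcal C$. The negative spectral projection of $G+K$ is therefore
\[
Q(K)=\frac i{2\pi}\oint_{\mathcal C}(G+K-z)^{-1}dz ,
\]
and it satisfies
\[
|Q(K)|_n\le C_2,\qquad|Q(K)-Q(K')|_n\le C_2|K-K'|_n .
\]
Define
\[
\mathcal F(K)=\big[[F,Q(K)],Q(K)\big].
\]
This self-adjoint operator is the off-diagonal part of $F$ with respect to $Q(K)$. Thus $F-\mathcal F(K)$ commutes with $Q(K)$, and so does $G+K$. Since $H=G+F$,
\begin{equation}\label{key}
[H,Q(K)]=[\mathcal F(K)-K,\,Q(K)] .
\end{equation}
It remains to find an approximate fixed point of $\mathcal F$. Put $\vartheta=4C_2^2N/\rho=C_3N\lambda_N$. For $1\le n\le N$, \eqref{loss} gives
\begin{equation}\label{contr}
|\mathcal F(K)|_{n-1}\le\vartheta,\qquad|\mathcal F(K)-\mathcal F(K')|_{n-1}\le\vartheta\,|K-K'|_n .
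\end{equation}

Set $K_0=0$ and $K_{n+1}=\mathcal F(K_n)$. This sequence does not depend on $N$, which enters only through the norms. Choose $c_1\le1$ with $C_3c_1\le1/(2C_*)$, and suppose that $N\lambda_N\le c_1$. By induction, \eqref{contr} shows that $K_1,\dots,K_N$ are well defined, with
\[
|K_n|_{N-n}\le\vartheta,\qquad|K_n-K_{n-1}|_{N-n}\le\vartheta^n .
\]
Take $n=N$ and use $N^N\le e^NN!$. With $C_4=eC_3$ we obtain
\begin{equation}\label{incr}
\|K_N-K_{N-1}\|_\alpha\le(C_4\e)^NM_N=:\delta_N\qquad\text{whenever }N\lambda_N\le c_1 .
\end{equation}

We now choose where to stop. Let $C_5=\max\{2C_4,1/c_1\}$. The ratio $M_n/M_{n-1}$ increases to infinity. Let $N=N(\e)$ be the largest $n$ with $C_5\,\e\,M_n/M_{n-1}\le1$; it tends to infinity as $\e\to0$. This choice has three consequences.
\begin{itemize}
\item For $n\le N$ we have $n\lambda_n\le\e M_n/M_{n-1}\le c_1$, so \eqref{incr} holds at every order $n\le N$.
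\item For $n\le N$ we have $\delta_n\le\delta_{n-1}/2$.
\item The sequence $(C_5\e)^nM_n$ is minimal at $n=N$, so $\delta_N\le\omega(C_5\e)$.
\end{itemize}
Put $K=K_{N-1}$ and $Q=Q(K)$. By \eqref{key} and \eqref{incr},
\begin{equation}\label{Qcomm}
\|[H,Q]\|_\alpha\le2C_2\,\omega(C_5\e).
\end{equation}

We claim that each $K_n$, for fixed $n$, lies in $\E_\alpha$ and has principal symbol $0$. Indeed, if this holds for $K_n$, then $Q(K_n)\in\E_\alpha$ by Lemmas \ref{res} and \ref{calc}(ii). It then holds for $K_{n+1}$, because the principal symbol of $F$ is scalar.

For fixed $n$ and small $\e$ we have $\|K-K_n\|_\alpha\le2\delta_{n+1}=O(\e^{n+1})$. So $K\in\E_\alpha$, with principal symbol $0$. It follows that $Q\in\E_\alpha$, with principal symbol $P(k)$. The range of $Q$ lies in the domain of $H$, and
\[
HQ=\frac i{2\pi}\oint_{\mathcal C}z\,(G+K-z)^{-1}dz+(F-K)Q
\]
belongs to $\E_\alpha$, with principal symbol $(\Hp(k)+\phi(r))P(k)$.

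\subsubsection*{Step 4. Almost-invariant subspaces}
Let $Q^{(1)},\dots,Q^{(J)}$ be the projections obtained for the $J$ gaps. The self-adjoint operator
\[
X=Q^{(J)}\big(Q^{(1)}+\dots+Q^{(J)}\big)Q^{(J)}\in\E_\alpha
\]
has principal symbol $\sum_j(J+1-j)P_j(k)$. By Lemma \ref{calc}(iii), its spectrum clusters near $0,1,\dots,J$. Let $\Pi_j$ be its Riesz projection for the circle $|z-(J+1-j)|=\frac12$. These projections are mutually orthogonal, sum to $1$, and lie in $\E_\alpha$ with principal symbols $P_j$.

The range of $X$ lies in the domain of $H$. Hence $(z-X)^{-1}=z^{-1}(1+X(z-X)^{-1})$ preserves that domain, and
\[
[H,\Pi_j]=\frac1{2\pi i}\oint(z-X)^{-1}[H,X](z-X)^{-1}dz .
\]
With \eqref{Qcomm}, this gives the first bound in \eqref{comm}. The second follows from $H-\sum_j\Pi_jH\Pi_j=\sum_j[H,\Pi_j]\Pi_j$, after enlarging $C$.

Since $X(1-Q^{(J)})=0$, we have $\Pi_{J+1}\ge1-Q^{(J)}$. These two projections differ by $O(\e)$, so
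\begin{equation}\label{top}
\Pi_{J+1}=1-Q^{(J)} .
\end{equation}
For $j\le J$ it follows that $H\Pi_j=(HQ^{(J)})\Pi_j\in\E_\alpha$, with principal symbol $(\Hp(k)+\phi(r))P_j(k)$.

\subsubsection*{Step 5. The intertwining unitary and the effective dynamics}
Fix $j\le J$ and drop it from the notation. The operator $I=\mathsf p\Op(w^*)\Pi$ has principal symbol $w^*$. Both $I^*I+1-\Pi$ and $II^*+1-\mathsf p$ have principal symbol $1$, so they are invertible. Set
\[
U=I\,(I^*I+1-\Pi)^{-1/2}\in\E_\alpha .
\]
Then $U^*U=\Pi$ and $\Ran U=\Ran I=\Ran\mathsf p$, which proves (i). Statement (ii) follows from $h=U(H\Pi)U^*$. Finally,
\[
HU^*-U^*h=(1-\Pi)[H,\Pi]\,U^*
\]
has norm at most $\eta(\e)$, and Duhamel's formula gives (iii). The last assertion of the theorem is \eqref{gev}. \qed

\subsection{Hofstadter-like Hamiltonians and the Hall conductance}
Suppose that $B$ is constant and $\phi=0$. The operators $(\mathcal U_\beta u)_\gamma=\Lambda(\gamma,\gamma-\beta)u_{\gamma-\beta}$ on $\ell^2(\Gamma)$ are the Hofstadter unitaries. They satisfy
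\[
\mathcal U_\beta\,\mathcal U_{\beta'}=e^{-i\e\sum B_{il}\beta_i\beta'_l}\;\mathcal U_{\beta'}\,\mathcal U_\beta .
\]
The operators $\sum_\beta\mathcal U_\beta\otimes x_\beta$ of finite norm $\|\cdot\|_\alpha$ form a closed $*$-algebra. It contains the quantization of every $r$-independent symbol. It also contains $F$ and the operators $\widetilde R$ and $Z$ of Appendix \ref{A3}, because fluxes are now translation invariant. The rest of the construction uses only products, adjoints, Neumann series and contour integrals, so it stays in this algebra.

\begin{concl}
In a uniform magnetic field of strength $\e$, the dynamics in any locally isolated family of Bloch bands is unitarily equivalent, up to an error $C|t|e^{-c/\e}$, to the dynamics generated on $\mathcal K_j$ by a Hofstadter-like Hamiltonian
\[
h_j=\sum_{\beta\in\Gamma}\mathcal U_\beta\otimes h_{j,\beta}(\e),\qquad\sum_\beta e^{\alpha|\beta|}\|h_{j,\beta}(\e)\|\le C .
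\]
For a single band $E_*$, with any Chern class, $h_j=\mathsf p_j\Op(E_*)\,\mathsf p_j+O(\e)$.
\end{concl}

We return to general fields and take $d=2$. Let $\mathsf u$ be the multiplication by $(x_1+ix_2)/|x|$, on $\R^2$ or on $\Gamma$, with the value $1$ at the origin. For a projection $\mathsf P$ such that $[\mathsf P,\mathsf u]$ is compact, let $\Ind\mathsf P$ be the Fredholm index of $\mathsf P\mathsf u\mathsf P$ on $\Ran\mathsf P$. Following \cite{BES,ASS}, we take the index of the Fermi projection as the Hall conductance, in units of $e^2/h$.

\begin{cor}\label{hall}
Let $d=2$ and fix $\overline E<\min_kE_{n_J+1}(k)+\inf\phi$. The objects of Theorem \ref{main} can be chosen so that the following holds for small $\e$. If $E_F\le\overline E$ has distance greater than $\eta(\e)$ from the spectrum of each $h_j$ on $\mathcal K_j$, then $E_F\notin\sigma(H_\e)$ and
\[
\Ind\mathbf 1(H_\e<E_F)=\sum_{j=1}^J\Ind\mathbf 1\big(h_j|_{\mathcal K_j}<E_F\big).
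\]
The condition on the distance holds whenever $\operatorname{dist}(E_F,\sigma(H_\e))>2\eta(\e)$.
\end{cor}

\begin{proof}
For the $J$-th gap, choose $f$ so close to $E_{n_J+1}$ that $\min f+\inf\phi>\overline E$. By Lemma \ref{calc}(iii), applied to $F-\phi_\e$, we have $F\ge\min f+\inf\phi-o(1)$. By \eqref{top}, $G+K\ge0$ on $\Ran\Pi_{J+1}$, and $K=O(\e)$. So the block $\Pi_{J+1}H\Pi_{J+1}$ is bounded below on this range by $\overline E+c$.

Let $H_{\rm od}=H-\sum_j\Pi_jH\Pi_j$ and $H(t)=H-tH_{\rm od}$. By \eqref{comm}, $E_F\notin\sigma(H(t))$ for $0\le t\le1$. The Fermi projections $\mathsf P(t)$ are thus norm continuous in $t$. The last assertion also follows from \eqref{comm}.

Let $\mathcal L$ be the set of operators with compact blocks and with $\|X\|_{\alpha'}<\infty$ for some $\alpha'>0$. For $X\in\mathcal L$, the operator $X\mathsf u-\mathsf uX$ is compact. Indeed, its blocks are compact, tend to zero along each diagonal, and have a bound summable over the diagonals.

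For large $E$, the resolvent $(H+E)^{-1}$ lies in $\mathcal L$, by \eqref{CT} below and Rellich's theorem. Multiplying by elements of $\E_\alpha$, we find that $\Pi_j=(H+E)^{-1}(H+E)\Pi_j$, $U_j$ and $h_j$ lie in $\mathcal L$ for $j\le J$, and so does $H_{\rm od}$. By a Neumann series and the continuous functional calculus, $[\mathsf P(t),\mathsf u]$ is compact. Hence $\Ind\mathsf P(t)$ is constant.

Finally, $\mathsf P(1)$ is the orthogonal sum of the projections $U_j^*\mathbf 1(h_j|_{\mathcal K_j}<E_F)U_j$. The index is additive, and $U_j$ intertwines the two operators $\mathsf u$ modulo compact operators.
\end{proof}

\section{Optimality of the error}

\subsection{Main result: a lower bound for overlapping bands}
We take $J=1$ and $n_1=m$, and denote by $P$ the projection in $L^2(\R^d)$ with fibres $P_1(k)$. If $A=0$, then $\Op(P_1)=P$, so the projection of Theorem \ref{main} satisfies $\Pi_1=P+O(\e)$. We show that no operator near $P$ does essentially better. The commutator is understood as a form on the domain of $H_\e$, and its norm may be infinite.

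\begin{teo}\label{opt}
Let $d\ge2$ and let {\rm(A)} hold with $V_\Gamma$ bounded and $A_\Gamma\in C^1$. Assume that
\[
E_m(k)<E_{m+1}(k)\ \text{ for all }k,\qquad\max E_m>\min E_{m+1}.
\]
Let $A=0$. There is $c>0$ such that, for every weight, one can find a potential $\phi$, independent of $\e$ and satisfying {\rm(B)}, with the following property. For all $\e>0$ and all bounded operators $\Pi$ with $\|\Pi-P\|\le c$,
\[
\|[H_\e,\Pi]\|\ge c\,\omega(c\,\e).
\]
\end{teo}

By \eqref{gev}, the exponent $1/s$ in Theorem \ref{main} is therefore sharp for every $s\ge1$. Also, for this $\phi$ there is no exactly invariant subspace close to $\Ran P$, for any $\e$.

The hypotheses hold, for instance, with $m=1$, $A_\Gamma=0$ and $V_\Gamma=v(\cos x_1+\cos x_2)$, for small $v\neq0$. The first gap of the Mathieu operator is open, so $E_1<E_2$. On the other hand $\max E_1\to\frac14$ and $\min E_2\to\frac18$ as $v\to0$.

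\subsection*{Proof of Theorem \ref{opt}}

\subsubsection*{Step 1. Two resonant wave packets}
Fix $E$ with $\min E_{m+1}<E<\max E_m$. Both $E_m-E$ and $E_{m+1}-E$ change sign. The set $\{E_m=E\}$ disconnects the torus, so it is infinite. We can therefore choose $k_1,k_2$ with
\[
E_m(k_1)=E_{m+1}(k_2)=E,\qquad2(k_2-k_1)\notin\Gamma^* .
\]
Let $\psi_1,\psi_2$ be corresponding Bloch waves, with $\tau_\gamma\psi_i=e^{-ik_i\cdot\gamma}\psi_i$, normalized in $L^2(\Omega)$. They are of class $C^1$, and by unique continuation \cite{Ar} neither vanishes on an open set. So the periodic function $e^{i(k_2-k_1)\cdot x}\,\overline{\psi_2}\psi_1$ is not zero. Hence there is $q\in k_2-k_1+\Gamma^*$ with
\[
\kappa:=\Big|\int_\Omega e^{iq\cdot x}\,\overline{\psi_2}\psi_1\,dx\Big|>0 .
\]
Note that $2q\notin\Gamma^*$, and in particular $q\ne0$.

Take a real $\zeta\in C_c^\infty$ with $\|\zeta\|_2^2=|\Omega|$, and put $u_i=L^{-d/2}\zeta(x/L)\psi_i$. As $L\to\infty$,
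\[
\|u_i\|\to1,\qquad(\Hp-E)u_i\to0,\qquad(\tau_\beta-e^{-ik_i\cdot\beta})u_i\to0 .
\]
With $f$ and $G^0$ as in the proof of Theorem \ref{main}, this gives $(G^0-E+f(k_i))u_i\to0$. Since $E-f(k_1)<0<E-f(k_2)$ and $P=\mathbf 1(G^0<0)$, we get $(1-P)u_1\to0$ and $Pu_2\to0$.

Let $\mathsf c_\theta=\cos(q\cdot x+\theta)$. The function $e^{-iq\cdot x}\overline{\psi_2}\psi_1$ has mean zero, because $2q\notin\Gamma^*$. Therefore, for every $\theta$,
\begin{equation}\label{matel}
\lim_{L\to\infty}\big|\langle u_2,[\mathsf c_\theta,P]u_1\rangle\big|=\lim_{L\to\infty}\big|\langle u_2,\mathsf c_\theta u_1\rangle\big|=\kappa/2 .
\end{equation}

\subsubsection*{Step 2. A potential containing all frequencies}
For $\xi>0$ put $a(\xi)=\omega(1/(2\xi))$, so that $a(\xi)\xi^n\le2^{-n}M_n$ for all $n\ge0$. Let $(\xi_l)$ be a sequence of positive numbers which accumulates at every positive number.

Let $g$ be the centred Gaussian density of variance $4$. The $L^2$ norms of the Hermite polynomials give $\|g^{(i)}\|_1\le2^{-i}\sqrt{i!}$. Let $g_l$ be the convolution of $g$ with the indicator function of $I_l=[4^l,2\cdot4^l]$. These intervals are disjoint, so $\sum_l|g_l^{(i)}|\le2^{-i}\,i!$. Define
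\[
\phi(r)=\widetilde\phi\big(q\cdot r/|q|\big),\qquad\widetilde\phi(t)=\sum_la(\xi_l)\cos(\xi_lt)\,g_l(t).
\]
By the Leibniz rule,
\[
|\widetilde\phi^{(n)}|\le2^{-n}\sum_{i=0}^n\binom ni\,i!\,M_{n-i}\le(n+1)2^{-n}M_n\le M_n .
\]
So $\phi$ satisfies (B).

\subsubsection*{Step 3. The lower bound}
Fix $\e>0$ and put $\xi=|q|/\e$. Pass to a subsequence along which $\xi_l\to\xi$. Choose $\gamma_l\in\Gamma$ so that $\e\,q\cdot\gamma_l/|q|$ stays at a bounded distance from the midpoint of $I_l$. Along a further subsequence, and for some $\theta$,
\[
\phi_l(x):=\phi(\e(x+\gamma_l))\longrightarrow a(\xi)\,\mathsf c_\theta(x)\qquad\text{locally uniformly.}
\]
Let $\|\Pi-P\|\le\kappa/8$. The translate $\Pi_{(l)}=\tau_{\gamma_l}^*\Pi\tau_{\gamma_l}$ satisfies the same bound. The matrix element of $[H_\e,\Pi]$ between $\tau_{\gamma_l}u_2$ and $\tau_{\gamma_l}u_1$ is
\[
\big\langle(\Hp-E+\phi_l)u_2,\Pi_{(l)}u_1\big\rangle-\big\langle u_2,\Pi_{(l)}(\Hp-E+\phi_l)u_1\big\rangle .
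\]
Let first $l\to\infty$ and then $L\to\infty$. Since the $u_i$ have compact support, this expression differs from $a(\xi)\langle u_2,[\mathsf c_\theta,\Pi_{(l)}]u_1\rangle$ by a vanishing amount. Moreover $\|[\mathsf c_\theta,\Pi_{(l)}-P]\|\le\kappa/4$. By \eqref{matel},
\[
\|[H_\e,\Pi]\|\ge\Big(\frac\kappa2-\frac\kappa4\Big)a(\xi)=\frac\kappa4\,\omega\Big(\frac\e{2|q|}\Big).
\]
The theorem follows with $c=\min\{\kappa/8,\,1/(2|q|)\}$. \qed

\appendix
\section{Some technical results}

\subsection{Parseval frames: proof of Lemma \ref{frame}}\label{A1}
We drop the index $j$. The complex $m\times\ell$ matrices of rank less than $m$ form a finite union of manifolds of real codimension at least $2(\ell-m+1)$. This exceeds $d$ when $\ell=m+\lfloor d/2\rfloor$. By transversality, $\ell$ generic smooth sections of $\Ran P$ span every fibre. For a trivial bundle, $m$ sections suffice.

Approximate these sections uniformly by the columns of a trigonometric polynomial $g(k):\C^\ell\to L^2(\Omega)$. Then $v=Pg$ is real-analytic and still maps onto $\Ran P(k)$. The family $w=(vv^*+1-P)^{-1/2}v$ satisfies $ww^*=P$. \qed

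\subsection{The calculus: proof of Lemma \ref{calc}}\label{A2}
By Stokes' theorem, the circulation of $A(\e\,\cdot)$ along the triangle with vertices $r/\e+y_i$, $i=1,2,3$, equals
\begin{equation}\label{flux}
\e\int_{\triangle(y_1,y_2,y_3)}B(r+\e y).
\end{equation}
This is a smooth function of $(\e,r)\in[0,1]\times\R^d$ which vanishes at $\e=0$. Each of its derivatives is bounded by a polynomial in the $|y_i|$, uniformly in $(\e,r)$.

(i) Clearly $\Op(a)^*=\Op(a^*)$. The product $\Op(a)\Op(b)$ is the quantization of the $\e$-dependent symbol with coefficients
\[
\sum_{\beta'+\beta''=\beta}e^{i\Theta}\,a_{\beta'}\big(r+\tfrac\e2\beta''\big)\,b_{\beta''}\big(r-\tfrac\e2\beta'\big),
\]
where $\Theta$ is the flux \eqref{flux} for the vertices $-\beta/2$, $\beta''-\beta/2$, $\beta/2$. Expand in $\e$ by Taylor's formula. The coefficients and the remainders acquire only polynomial factors in $|\beta'|$ and $|\beta''|$, which the definition of $S_\alpha$ absorbs. The term of order zero is $ab$.

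(ii) If $\|\Op(a)\|\to0$, then $a=0$, because each $a_\beta$ is continuous and $\e\Gamma$ becomes dense. So the coefficients of an expansion are unique. The expansions of the $X^{(n)}$ are therefore compatible, and they give one for $X$. For $(1+Z)^{-1}$, use the partial sums of the Neumann series.

(iii) The symbol $a$ is holomorphic in a strip around the real torus. For $z$ in a compact set disjoint from $\sigma_0$, the inverse $b=(a-z)^{-1}$ is holomorphic and bounded in a smaller strip. Hence $b\in S_{\alpha'}$ for some $\alpha'>0$. By (i), $(X-z)\Op(b)$ and $\Op(b)(X-z)$ have principal symbol $1$. By (ii), $X-z$ is invertible in $\E_{\alpha'}$. Since $\|X\|$ is bounded uniformly in $\e$, this locates $\sigma(X)$. Cauchy's formula gives the claim on $g(X)$. \qed

\subsection{The resolvent of $G$: proof of Lemma \ref{res}}\label{A3}

\emph{Exponential decay.} We recall the Combes--Thomas argument \cite{CT}. Suppose that $z$ lies in a fixed compact set and that $\|(G-z)^{-1}\|\le C$. By \eqref{form}, $\|\bR\|\le C'$. For real $v$ one has $e^{-iv\cdot x}Ge^{iv\cdot x}=G+\bD^*Y_v\bD$, where $Y_v$ is entire in $v$ and $\|Y_v\|\le C|v|$ for $|v|\le1$. The resolvent identity continues $e^{-iv\cdot x}\bR\,e^{iv\cdot x}$ holomorphically and boundedly to complex $|v|\le\alpha_0$, with $\alpha_0>0$ independent of $\e$. Therefore
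\begin{equation}\label{CT}
\|\chi_{\gamma'}\bD(G-z)^{-1}\bD^*\chi_\gamma\|\le Ce^{-\alpha_0|\gamma'-\gamma|}.
\end{equation}
The same argument applies to $H_\e$, and to $G^0$ with $D^0$ in place of $D$. In particular it applies to $R^0=(G^0-z)^{-1}$ for $z\in\mathcal C$.

\medskip\noindent
\emph{Gluing local operators.} Let $X(\e,r):L^2(\Omega)\to L^2(\R^d)$ be smooth in $(\e,r)\in[0,1]\times\R^d$. Assume that $\|\chi_\beta\,\partial_{\e,r}^\nu X\|\le C_\nu e^{-\alpha_1|\beta|}$ for all $\nu$. Then, for $\alpha<\alpha_1$,
\begin{equation}\label{glue}
\sum_\gamma W_\gamma X(\e,\e\gamma)\chi_0W_\gamma^*\in\E_\alpha,
\quad\text{with principal symbol}\quad\sum_\beta e^{-ik\cdot\beta}\chi_0\tau_{-\beta}X(0,r).
\end{equation}
Indeed, $W_{\gamma+\beta}^*W_\gamma=\Lambda(\gamma+\beta,\gamma)\,e^{i\Theta}\tau_{-\beta}$, where $\Theta(x)$ is the flux \eqref{flux} with $r=\e\gamma$ and vertices $0$, $\beta+x$, $\beta$. A Taylor expansion in $\e$, as in Appendix \ref{A2}, gives \eqref{glue}.

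\medskip\noindent
\emph{The parametrix.} With $r=\e\gamma$, one computes
\[
W_\gamma^*D_iW_\gamma=D_i^0+\e a_i,\qquad a_i(\e,r;x)=\int_0^1t\sum_lB_{il}(r+t\e x)\,x_l\,dt,
\]
and
\[
W_\gamma^*T_\beta W_\gamma=e^{i\Theta_\beta}\tau_\beta,\qquad W_\gamma^*\phi_\e W_\gamma=\phi(r+\e x).
\]
Here $\Theta_\beta(x)$ is the flux \eqref{flux} for the vertices $0$, $x-\beta$, $x$. Since $\sum_\gamma W_\gamma\chi_0W_\gamma^*=1$, the claim on $F$ follows from \eqref{glue}. Moreover $W_\gamma^*GW_\gamma=G^0+\e\,\mathcal V(\e,\e\gamma)$, where
\[
\mathcal V=a\cdot D^0-\tfrac i2\operatorname{div}_xa+\tfrac\e2|a|^2-\sum_\beta f_\beta\,\frac{e^{i\Theta_\beta}-1}\e\,\tau_\beta .
\]
The coefficients of $\mathcal V$ are smooth in $(\e,r)$. Each of their derivatives is bounded by a polynomial in $|x|$.

Let $u\in\Ran(R^0\chi_0)$. By \eqref{CT}, $u$ and $D^0u$ decay exponentially, so $W_\gamma u\in\mathcal Q$. The identity $GW_\gamma u=W_\gamma(G^0+\e\mathcal V)u$ holds in the sense of distributions, and its right-hand side is in $L^2$. Since $C_c^\infty$ is a form core, $W_\gamma u$ lies in the domain of $G$.

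By \eqref{CT} and \eqref{glue}, the operators
\[
\widetilde R=\sum_\gamma W_\gamma R^0\chi_0W_\gamma^*,\qquad Z=\sum_\gamma W_\gamma\,\mathcal V(\e,\e\gamma)R^0\chi_0W_\gamma^*
\]
belong to $\E_\alpha$ for $\alpha<\alpha_0$, and $\widetilde R$ has principal symbol $(\Hp(k)-f(k)-z)^{-1}$. We have $(G-z)\widetilde R=1+\e Z$ on compactly supported functions, and then everywhere because $G$ is closed.

Thus $G-z$ is onto for small $\e$. As $G$ is self-adjoint, $G-z$ is invertible, and $R=\widetilde R(1+\e Z)^{-1}\in\E_\alpha$. In particular $\|R\|\le C$ uniformly on $\mathcal C$. So \eqref{CT} applies to $G$, and gives $\|\bR\|_\alpha\le C$ after decreasing $\alpha$. \qed

\end{document}
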